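\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{problem}[prop]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathcal E}
\newcommand{\gen}{\mathcal A}
\newcommand{\negl}{O(\eps^\infty)}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{The rate of convergence of stopped random walk on orthogonal tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bou-Rabee and Gwynne showed, under a mild regularity hypothesis, that random walk on an orthogonal tiling, stopped when it leaves a domain, converges to Brownian motion modulo time parametrization, uniformly in the starting point. We find the optimal rate in their theorem. For a smooth domain in any dimension and an arbitrary orthogonal tiling of mesh $\eps$, the Prokhorov distance between the two laws is $O(\sqrt\eps)$ uniformly in the starting point, and this order is attained. For a starting point at distance $r$ from the boundary the rate improves to $\eps/\sqrt r$, up to a power of $\log(1/\eps)$ which cannot be omitted. The main step is a Poincar\'e inequality and a trace inequality on the space of stopped Brownian curves.
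\end{abstract}
\maketitle

\section{Introduction}

Orthogonal tilings are a class of weighted graphs in $\R^d$ which contains Delaunay triangulations and the tangency graphs of covering sphere packings. The main theorem of Bou-Rabee and Gwynne \cite[Theorem A]{BG} says that random walk on such a graph, stopped on leaving a domain, converges to Brownian motion modulo time parametrization as the mesh tends to zero. It gives no rate, and for $d\ge3$ it has a hypothesis on the small tiles. This paper strengthens that theorem as follows.
\begin{itemize}
\item In smooth domains we determine the exact order of the error, uniformly over starting points.
\item We determine, up to logarithms, how the error depends on the starting point. From a fixed point the convergence is essentially of first order in the mesh.
\item All bounds depend on the tiling only through its mesh. In particular the hypothesis on small tiles can be dropped, as asked in \cite[Problem 1.7]{BG}.
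\end{itemize}

\subsection{Main results}

Let $d\ge2$ and let $\mathcal D\subset\R^d$ be open. An \emph{orthogonal tiling} of $\mathcal D$ is a cover of $\mathcal D$ by compact convex polytopes $P_v$ with disjoint interiors, locally finite in $\mathcal D$, with the following two properties. Each $P_v$ is labelled by a \emph{vertex} $v$ in its interior. Whenever $H_{vw}:=P_v\cap P_w$ has positive $(d-1)$-volume $|H_{vw}|$, the vector $w-v$ is orthogonal to $H_{vw}$. In that case $v$ and $w$ are joined by an edge of conductance
\[
\mathbf a(v,w):=|H_{vw}|/|w-v| .
\]
The \emph{mesh} of the tiling is $\sup_v\diam P_v$. The random walk moves from $v$ to a neighbor $w$ with probability proportional to $\mathbf a(v,w)$.

The distance between continuous curves $\gamma_i:[0,T_i]\to\R^d$ modulo time parametrization is
\[
d(\gamma_1,\gamma_2):=\inf_\psi\sup_t|\gamma_1(t)-\gamma_2(\psi(t))|,
\]
where $\psi$ runs over the increasing homeomorphisms $[0,T_1]\to[0,T_2]$. A curve of duration zero is treated as a constant curve. Write $A^\Delta$ for the closed $\Delta$-neighborhood of a set $A$. The \emph{Prokhorov distance} between laws $\mu,\nu$ on curves is the infimum of the $\Delta>0$ such that $\nu(A)\le\mu(A^\Delta)+\Delta$ for all closed $A$. It is symmetric in $\mu$ and $\nu$.

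Let $U$ be a bounded domain with $\overline U\subset\mathcal D$ and let $z\in U$. Let $\mathsf X$ be the linear interpolation of the walk, started at a vertex nearest to $z$ and stopped at its first vertex outside $U$. Let $\mathsf B$ be Brownian motion started at $z$ and stopped on leaving $U$. Set
\[
\Pi(z):=\text{the Prokhorov distance between the laws of $\mathsf X$ and $\mathsf B$}.
\]
The conclusion of \cite[Theorem A]{BG} is that $\sup_{z\in U}\Pi(z)\to0$ for Lipschitz $U$.

\begin{theoremA}[Rate of convergence]\label{thm:A}
Let $U$ be a bounded domain with $C^\infty$ boundary and $\overline U\subset\mathcal D$. There are $\kappa=\kappa(d)$ and constants $C,\eps_0>0$, depending only on $U$ and $\mathcal D$, such that for every orthogonal tiling of $\mathcal D$ of mesh at most $\eps\le\eps_0$ and every $z\in U$,
\begin{equation}\label{eq:main}
\Pi(z)\le C\min\left\{\sqrt\eps,\ \frac{\eps\log^\kappa(1/\eps)}{\sqrt{\dist(z,\partial U)}}\right\}.
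\end{equation}
If $U$ is only Lipschitz, then $\sup_{z\in U}\Pi(z)\le C\eps^{c}$ for some $c=c(U)>0$.
\end{theoremA}

The first bound in \eqref{eq:main} is optimal. The second is optimal except for the value of $\kappa$, which must be at least $1$. Both facts can be seen on the cubic tiling.

\begin{theoremA}[Lower bounds]\label{thm:B}
For each $d\ge2$ there is a smooth bounded domain $U$ for which simple random walk on $\eps\Z^d$ satisfies the following.
\begin{enumerate}[label=(\alph*)]
\item If $\eps$ is small, $r\in\eps(\N+\frac13)$ and $\eps\le r\le\log^{-4}(1/\eps)$, then $\Pi(z)\ge\eps/(10\sqrt r)$ for some $z$ with $\dist(z,\partial U)=r$. In particular $\sup_z\Pi(z)\ge\sqrt\eps/12$.
\item For every $z\in U$ there is $c>0$ such that $\Pi(z)\ge c\,\eps\log(1/\eps)$ for all small $\eps$.
\end{enumerate}
\end{theoremA}

\subsection{Examples}
Theorem \ref{thm:A} applies to the covering sphere packings and the Voronoi tessellations of \cite[Section 1.2]{BG}, however degenerate their cells are. For instance, for the Voronoi tessellation of a Poisson process with intensity $m$ times a Gaussian multiplicative chaos measure, the mesh is eventually at most a negative power of $m$ \cite[Proposition 1.1 and Remark 1.2]{BG}. The stopped walk therefore converges at a polynomial rate in $m$. To our knowledge, both bounds in \eqref{eq:main} are new even for simple random walk on $\eps\Z^d$.

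\subsection{Prior work and proof idea}
The known quantitative results on these graphs concern harmonic functions. In the plane, Gurel-Gurevich, Jerison and Nachmias \cite{GJN} proved convergence of the Dirichlet problem on all orthodiagonal maps, and Pechersky \cite{Pec} obtained a polynomial rate for H\"older data. Rates for smooth solutions in all dimensions are given in \cite{BG}. Basok, Chelkak, Laslier and Russkikh \cite{BCLR} extended the planar convergence theorem to Tutte embeddings.

For sums of independent vectors, the strong approximation of Koml\'os, Major and Tusn\'ady \cite{KMT}, extended to $\R^d$ by Zaitsev \cite{Zai}, keeps the walk within $\delta\approx\eps\log(1/\eps)$ of a Brownian motion. In Section \ref{sec:coupling} we construct such a coupling on orthogonal tilings, with $\delta=\eps\log^{O(1)}(1/\eps)$. This alone is far from \eqref{eq:main}. When one path leaves $U$, the other may be at distance $\delta$ from $\partial U$, and it then travels a further distance $R$ with probability about $\delta/R$. Stopping the coupled paths thus gives only $\Pi(z)=O(\sqrt\delta)$, wherever $z$ is. Even with the best possible $\delta$, this misses the first bound of \eqref{eq:main} by a logarithmic factor and the second by a power.

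Section \ref{sec:stopping} removes this loss. We prove that the \emph{law} of a Brownian curve barely depends on which of its visits to a boundary layer of width $\delta$ is declared to be its end, even if this choice uses the future. The curves that continue for a distance $R$ after such a visit carry mass $\delta/R$, and this mass has to be moved a distance $R$. We spread the work over the whole law, so that every curve moves by only about $\delta$. To do this we first push the curve off the boundary, which gives a trace inequality, and then deform its final part through typical Brownian curves, which gives a Poincar\'e inequality. The deformation changes the duration of the curve, so it matters that we work modulo time parametrization.

This gives the second bound in \eqref{eq:main}. That bound is below $\sqrt\eps$ unless $z$ is within $\eps\log^{O(1)}(1/\eps)$ of $\partial U$. For such $z$ the relevant probabilities are nearly linear in $z$, and the martingale property of the walk removes the logarithms.

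Several classical tools are used: Nash's arguments for heat kernels \cite{Nash}, Davies' exponential weights \cite{Dav}, the dyadic scheme of \cite{KMT} in its version for bridges (see \cite{DW}), and the rotation argument of Maurey and Pisier \cite{Pis}.

\subsection{Open questions}
We do not determine the power of the logarithm at a fixed starting point.
\begin{problem}
Does \eqref{eq:main} hold with $\kappa=1$?
\end{problem}
\begin{problem}
What is the optimal exponent in a given Lipschitz domain?
\end{problem}

\subsection{Paper outline}
Section \ref{sec:prelim} contains geometric facts and heat kernel bounds. Section \ref{sec:coupling} constructs the coupling, and Section \ref{sec:stopping} treats Brownian motion near the boundary. Theorems \ref{thm:A} and \ref{thm:B} are proved in Sections \ref{sec:proofA} and \ref{sec:lower}.

\subsection*{Conventions and notation}
\begin{itemize}
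\item Throughout, $\eps$ is small and $L:=\log(1/\eps)$. Constants $c,C$ depend only on $d$, $U$ and $\mathcal D$.
\item We write $a\lesssim b$ if $a\le CL^kb$ with $k$ depending only on $d$.
\item A quantity is \emph{negligible}, written $\negl$, if it is $O(\eps^N)$ for every $N$, uniformly in the tiling and the starting point. An example is $e^{-cL^2}$. An event holds \emph{w.o.p.}\ (with overwhelming probability) if its complement has negligible probability. A sum of $\eps^{-O(1)}$ negligible terms is negligible, and we use this without comment.
\item We let $m(v)$ be the volume of $P_v$, and we run the walk $X$ in continuous time with generator
\[
\gen f(v):=\frac1{2m(v)}\sum_{w}\mathbf a(v,w)\,(f(w)-f(v)).
\]
Its exit time from $U$ is $\sigma$. Edges have length at most $2\eps$, so interpolating between jumps gives a parametrization of $\mathsf X$ within $2\eps$ of $X|_{[0,\sigma]}$. By the divergence theorem $\gen$ annihilates linear functions \cite[Lemma 2.2]{BG}.
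\item $B$ is a standard Brownian motion, $B[0,t]$ is its curve up to time $t$, and $g_t(x,y)=g_t(y-x)$ is its transition density.
\item $\rho$ is the signed distance to $\partial U$, positive in $U$. When $U$ is smooth, $\pi$ is the nearest point projection onto $\partial U$ and $n$ is the inward unit normal.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We reduce local questions to periodic tilings, and prove heat kernel bounds for these with constants depending only on $d$.

\subsection{Geometry}
The first lemma is the classical lifting of an orthogonal tiling to a convex function; see \cite{Aur}, and \cite{BCLR} for its use in the plane.

\begin{lemma}\label{lem:potential}
If $O\subset\mathcal D$ is open and convex, there are numbers $\varphi(v)$ and a convex function $\Phi$ on $O$ which equals $\ell_v(y):=v\cdot y-\varphi(v)$ on $P_v\cap O$.
\end{lemma}
\begin{proof}
Consider the vector field equal to $v$ on $P_v$. Its distributional derivative is carried by the facets. By orthogonality it has density $(w-v)\otimes(w-v)/|w-v|$ on $H_{vw}$. This matrix is symmetric and nonnegative, so the field is the gradient of a convex function.
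\end{proof}

\begin{lemma}\label{lem:periodic}
Suppose the mesh is at most $\eps$, and let $Q\subset\mathcal D$ be a closed cube of side at least $10\eps$. There is a periodic orthogonal tiling of $\R^d$ of mesh at most $C(d)\eps$ which contains every pair $(v,P_v)$ with $v\in Q$ and $\dist(v,\partial Q)\ge C(d)\eps$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:potential} in a neighborhood of $Q$. Let $V_Q$ be the set of vertices in the interior of $Q$, and for $v\in V_Q$ put
\[
P'_v:=\{y\in Q:\ell_v(y)\ge\ell_w(y)\text{ for all }w\in V_Q\}.
\]
By convexity $P'_v\supset P_v\cap Q$, so $v$ is interior to $P_v'$. These polytopes tile $Q$, and $P'_v\cap P'_w$ is orthogonal to $w-v$.

Let $y\in P'_v$ and $w\in V_Q$. The function $\ell_v-\ell_w$ is nonnegative at $y$ and nonpositive at $w$, so $(v-w)\cdot(y-w)\ge0$. Thus the open ball with diameter $[v,y]$ misses $V_Q$. Every point of $Q$ is within $(2\sqrt d+1)\eps$ of $V_Q$, so $\diam P'_v\le C\eps$. The cells $P_w$ with $w\in V_Q$ already cover the points of $Q$ at distance more than $\eps$ from $\partial Q$. Hence $P'_v=P_v$ when $\dist(v,\partial Q)\ge C\eps$.

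Now reflect repeatedly in the faces of $Q$. Across a face, a cell shares a facet only with its mirror image, so orthogonality is preserved.
\end{proof}

\subsection{Discrete PDE}
\emph{From here through Lemma \ref{lem:block}, the tiling is a periodic tiling of $\R^d$ of mesh at most $1$.} In particular $\gen$ is a bounded operator. We identify a function $f$ on the vertices with the function equal to $f(v)$ on $P_v$, and $\|f\|_p$ is its Lebesgue norm. With sums over unoriented edges, let
\[
\En(f):=\sum_{vw}\mathbf a(v,w)(f(w)-f(v))^2,\qquad \TV(f):=\sum_{vw}|H_{vw}|\,|f(w)-f(v)| .
\]
Note that $\TV(f)$ is the total variation of $f$ as a function on $\R^d$.

\begin{lemma}\label{lem:nash}
We have
\begin{equation}\label{eq:square}
\TV(f^2)\le C\big(\En(f)^{1/2}\|f\|_2+\En(f)\big).
\end{equation}
If $\|f\|_1\le1$, then $\En(f)\ge c\min\{\|f\|_2^{2+4/d},\|f\|_2^{2+2/d}\}$.
\end{lemma}
\begin{proof}
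The pyramids with apex $v$ over the facets $H_{vw}$ tile $P_v$, and the heights of the two pyramids over $H_{vw}$ add up to $|w-v|$. Therefore
\[
\sum_{vw}|H_{vw}|\,|w-v|\min\{f(v)^2,f(w)^2\}\le d\,\|f\|_2^2 .
\]
Now \eqref{eq:square} follows from $|a^2-b^2|\le2|a-b|\min\{|a|,|b|\}+(a-b)^2$, the Cauchy--Schwarz inequality and $|w-v|\le2$. If $\|f\|_1\le1$, H\"older's inequality and the Sobolev inequality for functions of bounded variation give $\|f\|_2^{2+2/d}\le\|f^2\|_{d/(d-1)}\le C\TV(f^2)$. With \eqref{eq:square} this proves the second claim.
\end{proof}

Next is the usual flux estimate for finite volume schemes; compare \cite{EGH} and \cite[Proposition 2.6]{BG}.

\begin{lemma}\label{lem:flux}
If $u$ has bounded derivatives up to order three and $\|f\|_1<\infty$, then
\[
\Big|\sum_vm(v)f(v)\big(\gen u-\tfrac12\Delta u\big)(v)\Big|\le C\|\nabla^2u\|_\infty\TV(f)+C\|\nabla^3u\|_\infty\|f\|_1 .
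\]
\end{lemma}
\begin{proof}
Let $e_{vw}$ be $(u(w)-u(v))/|w-v|$ minus the average over $H_{vw}$ of the derivative of $u$ in the unit direction of $w-v$. Then $e_{vw}=-e_{wv}$ and $|e_{vw}|\le C\|\nabla^2u\|_\infty$. By the divergence theorem,
\[
2m(v)\gen u(v)=\int_{P_v}\Delta u+\sum_w|H_{vw}|e_{vw}.
\]
The integral is $m(v)(\Delta u(v)+O(\|\nabla^3u\|_\infty))$. Multiply by $f(v)$, sum, and use antisymmetry.
\end{proof}

\subsection{Heat kernel bounds}
Let $p_t(x,y):=\P_x[X_t=y]/m(y)$. This kernel is symmetric. We extend it to $\R^d\times\R^d$ as a constant on products of cells, so that the Chapman--Kolmogorov equation holds with respect to Lebesgue measure.

\begin{lemma}\label{lem:apriori}
For $t\ge1$, $u>0$ and all $x,y$,
\begin{align}
\P_x\Big[\sup_{s\le t}|X_s-x|>u\sqrt t\Big]&\le Ce^{-cu},\label{eq:exit}\\
p_t(x,y)&\le Ct^{-d/2}e^{-c|x-y|/\sqrt t},\label{eq:upper}\\
\int_t^{2t}\TV(p_s(x,\cdot))\,ds&\le C\sqrt t.\label{eq:tv}
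\end{align}
\end{lemma}
\begin{proof}
Assume that $x=0$ is a vertex, and take $\Phi$ from Lemma \ref{lem:potential} with $O=\R^d$ and $\Phi(0)=0$. The function $\Phi(y)-|y|^2/2$ is $1$-Lipschitz, so $\varphi(v)=|v|^2-\Phi(v)\ge|v|^2/4-1$, and $\varphi(0)=0$. For $y\in H_{vw}$ we have $\varphi(w)-\varphi(v)=y\cdot(w-v)$. The divergence theorem for the field $y\mapsto y$ then gives $\gen\varphi=d/2$. By optional stopping, $X$ reaches distance $R$ by time $t$ with probability at most $(2dt+4)/R^2$. Taking $R=C\sqrt t$ and iterating with the strong Markov property proves \eqref{eq:exit}.

Let $f_s:=p_s(x,\cdot)$. Since $\frac d{ds}\|f_s\|_2^2=-\En(f_s)$, Lemma \ref{lem:nash} gives $\|f_s\|_2^2\le C(s^{-d/2}+s^{-d})$. Hence $p_s\le Cs^{-d/2}$ for $s\ge\frac12$. In the integral $p_t(x,y)=\int p_{t/2}(x,w)p_{t/2}(w,y)\,dw$, the point $w$ is at distance at least $|x-y|/2$ from $x$ or from $y$. So \eqref{eq:upper} follows from \eqref{eq:exit}.

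Let $S(s):=\int f_s\log f_s$. By periodicity, $|\log f_s|$ grows at most polynomially in space, locally uniformly in $s$, so we may differentiate under the integral. The inequality $(a-b)(\log a-\log b)\ge4(\sqrt a-\sqrt b)^2$ gives $S'(s)\le-2\En(\sqrt{f_s})$. By \eqref{eq:upper}, $S(t)\le C-\frac d2\log t$. The entropy of $f_{2t}$ relative to the probability density $ct^{-d/2}e^{-|y|/\sqrt t}$ is nonnegative, so $S(2t)\ge-C-\frac d2\log t$ by \eqref{eq:exit}. Thus $\int_t^{2t}\En(\sqrt{f_s})\,ds\le C$. Applying \eqref{eq:square} to $\sqrt{f_s}$ proves \eqref{eq:tv}.
\end{proof}

\section{Coupling up to the exit time}\label{sec:coupling}

In this section we prove a local limit theorem and deduce a coupling with polylogarithmic error. We make no effort to optimize powers of $L$. Composition of kernels with respect to Lebesgue measure is denoted by $\circ$.

\subsection{The local limit theorem}

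\begin{lemma}\label{lem:llt}
For $T\ge1$ we have $\sup_{x,y}|p_T(x,y)-g_T(x,y)|\le CT^{-(d+1)/2}$.
\end{lemma}
\begin{proof}
Write $Z_t:=p_t-g_t$. Fix $x$ and let $f_s:=p_s(x,\cdot)$.

\emph{Step 1.} We show that for $t,a\ge1$ and any function $w$ with $|w|\le1$,
\begin{equation}\label{eq:smooth}
\Big|\int Z_t(x,y)\,(g_a*w)(y)\,dy\Big|\le C\Big(\frac{\sqrt t}a+\frac1{\sqrt a}\Big).
\end{equation}
Put $u_s:=g_s*w$, so that $\|\nabla^ku_s\|_\infty\le Cs^{-k/2}$, and let $I(s):=\sum_vm(v)f_s(v)u_{t+a-s}(v)$. By Lemma \ref{lem:flux}, for $1\le s\le t$,
\[
|I'(s)|\le Ca^{-1}\TV(f_s)+C(t+a-s)^{-3/2}.
\]
By \eqref{eq:tv}, $|I(t)-I(1)|$ is at most the right side of \eqref{eq:smooth}. Also $I(t)=\int f_tu_a+O(a^{-1/2})$, and $I(1)=u_{t+a}(x)+O(a^{-1/2})$ by \eqref{eq:exit}. This proves \eqref{eq:smooth}.

\emph{Step 2.} Let $T\ge4$. By \eqref{eq:tv} there is $t\in[T/4,T/2]$, depending on $x$, with $\TV(f_t)\le C/\sqrt T$. Convolution with $g_a$ then changes $Z_t(x,\cdot)$ by at most $C\sqrt{a/T}$ in $L^1$. Taking $a=T^{2/3}$ in \eqref{eq:smooth} gives $\|Z_t(x,\cdot)\|_1\le CT^{-1/6}$. Now use the identity
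\[
Z_T=Z_t\circ Z_{T-t}+Z_t\circ g_{T-t}+g_t\circ Z_{T-t}.
\]
Writing $g_s=g_{s/2}*g_{s/2}$, we see from \eqref{eq:smooth} and symmetry that the last two terms are $O(T^{-(d+1)/2})$. Hence $K(T):=T^{d/2}\sup|Z_T|$ satisfies
\[
K(T)\le CT^{-1/6}\sup_{T/2\le s\le T}K(s)+CT^{-1/2}.
\]
By \eqref{eq:upper}, $K$ is bounded on $[1,\infty)$. Three applications of the last display finish the proof.
\end{proof}

In the next two lemmas the mesh is still at most $1$, and $\eps=e^{-L}$ is only a parameter.

\begin{lemma}\label{lem:moderate}
There is $k=k(d)$ such that, if $L^k\le T\le\eps^{-2}$ and $|x-y|\le10L^2\sqrt T$, then
\[
\left|\frac{p_T(x,y)}{g_T(x,y)}-1\right|\le\frac{L^k}{\sqrt T}.
\]
\end{lemma}
\begin{proof}
Let $\lambda:=(y-x)/T$, $N:=\lceil L^{10}\rceil$ and $t:=T/N$, so that $|\lambda|\sqrt t\le10L^{-3}$. Multiply the kernels $p_t,g_t,Z_t$ at $(x',y')$ by $e^{\lambda\cdot(y'-x')-|\lambda|^2t/2}$, and call the results $\tilde p,\tilde g,\tilde Z$. The kernel $\tilde g$ integrates to $1$ in each variable. We use Lemma \ref{lem:llt} when $|x'-y'|\le L^2\sqrt t$, and \eqref{eq:upper} otherwise. If $k$ is large, this gives
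\[
\sup|\tilde Z|\le Ct^{-(d+1)/2},\qquad\sup_{x'}\int|\tilde Z(x',y')|\,dy'\le CL^{2d}t^{-1/2}\le\frac1N .
\]
Therefore
\[
|\tilde p^{\circ N}-\tilde g^{\circ N}|\le\sum_{i=0}^{N-1}\big|\tilde p^{\circ i}\circ\tilde Z\circ\tilde g^{\circ(N-1-i)}\big|\le N(1+1/N)^N\sup|\tilde Z|\lesssim T^{-(d+1)/2}.
\]
At $(x,y)$ we have $\tilde g^{\circ N}=(2\pi T)^{-d/2}$ and $\tilde p^{\circ N}/\tilde g^{\circ N}=p_T/g_T$.
\end{proof}

\subsection{The dyadic construction}
We need a simple coupling fact. Let $\mu$ be the standard Gaussian measure on $\R^d$. Let $\nu$ be a probability measure with $|d\nu/d\mu-1|\le\eta\le\frac12$ on a set $O$, and put $q:=\mu(O^c)+\nu(O^c)$. For closed $A$,
\[
\nu(A)\le\mu(A)+\eta\min\{\mu(A),1-\mu(A)\}+q\le\mu(A^{C\eta})+q,
\]
where the second step is the Gaussian isoperimetric inequality \cite{Bor}. By Strassen's theorem \cite{Str}, this family of inequalities implies that
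\begin{equation}\label{eq:strassen}
\text{$\nu$ and $\mu$ can be coupled within distance $C\eta$ with probability at least $1-q$.}
\end{equation}

\begin{lemma}\label{lem:block}
Let $t_0:=L^{2k+2}$ and $t_0\le T\le\eps^{-2}$. The walk and a Brownian motion, started at the same vertex, can be coupled so that $\sup_{s\le T}|X_s-B_s|\lesssim1$ w.o.p.
\end{lemma}
\begin{proof}
Bisect $[0,T]$ repeatedly until the intervals have length in $[t_0,2t_0)$. Consider an interval of length $2t$ which is bisected, and condition on the values $x,y$ of $X$ at its ends. A uniform point in the cell occupied at the middle time has density $p_t(x,w)p_t(w,y)/p_{2t}(x,y)$. With $g$ in place of $p$, this expression is the density of $\frac{x+y}2+\sqrt{t/2}\,\xi$, where $\xi$ is a standard Gaussian vector.

Suppose $|x-y|\le2L^2\sqrt t$. By Lemma \ref{lem:moderate}, the ratio of the two densities is $1+O(L^k/\sqrt t)$ on the ball of radius $2L^2\sqrt t$ about $\frac{x+y}2$. So \eqref{eq:strassen} couples the middle value $X_{\rm mid}$ with $\xi$ in such a way that
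\begin{equation}\label{eq:mid}
\big|X_{\rm mid}-\tfrac{x+y}2-\sqrt{t/2}\,\xi\big|\le CL^k,
\end{equation}
except with probability at most the mass of the two laws outside the ball. For other $x,y$ use any coupling. After averaging over $(x,y)$, \eqref{eq:exit} shows that \eqref{eq:mid} holds w.o.p. In the same way, $X_T$ can be coupled within $CL^k$ of $X_0+\sqrt T\xi_0$, with $\xi_0$ standard Gaussian.

Sample $(X_T,\xi_0)$ first, and then the pairs $(X_{\rm mid},\xi)$ in order of decreasing interval length. By the Markov property the values of $X$ have the correct joint law. Each $\xi$ is standard Gaussian given everything sampled before it, so these vectors are independent. L\'evy's construction, $B_T:=X_0+\sqrt T\xi_0$ and $B_{\rm mid}:=\frac12(B_{\rm left}+B_{\rm right})+\sqrt{t/2}\,\xi$, turns them into a Brownian motion at the division points. By \eqref{eq:mid}, each of the $O(L)$ generations increases the maximal error by at most $CL^k$. Fill in the shortest intervals with independent bridges. On each of them both processes move by at most $CL^2\sqrt{t_0}$ w.o.p., by \eqref{eq:exit}.
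\end{proof}

We return to a tiling of $\mathcal D$ of mesh at most $\eps$.

\begin{prop}\label{prop:coupling}
There is $\kappa_0=\kappa_0(d)\ge1$ with the following property. If $U$ is a bounded domain with $\overline U\subset\mathcal D$ and $z\in U$, then the walk from a vertex nearest to $z$ and Brownian motion from $z$ can be coupled so that $\sup_{t\le\sigma}|X_t-B_t|\le\eps L^{\kappa_0}$ w.o.p.
\end{prop}
\begin{proof}
Divide time into blocks of length $L^{-3}$. If a block begins at a vertex of $U$, apply Lemma \ref{lem:periodic} to a cube of fixed size centered at that vertex. For the duration of the block, run the walk on the periodic tiling, coupled with the increments of $B$ by a rescaled Lemma \ref{lem:block}. The resulting process can be taken equal to $X$ until it leaves $U$ or comes within $C\eps$ of the boundary of the current cube.

W.o.p., in each of the first $\lceil L^5\rceil$ blocks $B$ moves by at most $L^{-1/2}$ and the error grows by $\lesssim\eps$. On this event the boundaries of the cubes are never approached. Also w.o.p.\ $B$ leaves the $1$-neighborhood of $U$ before time $L^2$, and this forces $\sigma\le L^2$.
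\end{proof}

\section{Stopping Brownian motion near the boundary}\label{sec:stopping}

This section is the core of the paper, and it involves only Brownian motion. Let $U$ be smooth and let $\eps\le\delta\le\sqrt\eps$. Put
\[
h:=\rho+2\delta,\qquad\tau:=\inf\{t:h(B_t)=0\},\qquad b:=4\delta L .
\]

\begin{prop}\label{prop:stopping}
Let $B$ start at $z\in U$, and suppose that $r:=\min\{1,\rho(z)\}\ge\delta L^5$. Let $\theta$ be any random time, not necessarily a stopping time, such that w.o.p.\ $\theta<\tau$ and $h(B_\theta)\le3\delta$. Then the Prokhorov distance between the laws of $B[0,\theta]$ and $B[0,\tau]$ is $\lesssim\delta/\sqrt r$.
\end{prop}

\subsection{Normal and tangential motion}
Near $\partial U$ we have $B=\Psi(Y,R)$, where $Y:=\pi(B)$, $R:=h(B)$ and $\Psi(y,q):=y+(q-2\delta)n(y)$. Since $|\nabla\rho|=1$ and $(\nabla\pi)\nabla\rho=0$, It\^o's formula gives
\begin{equation}\label{eq:sde}
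dY=\Sigma(Y,R)\,dW+V(Y,R)\,dt,\qquad dR=dW^0+V^0(Y,R)\,dt .
\end{equation}
Here $\Sigma=\nabla\pi\circ\Psi$, $V=\frac12\Delta\pi\circ\Psi$ and $V^0=\frac12\Delta\rho\circ\Psi$. The increment $dW^0$ is the normal component of $dB$, and $dW$ is obtained from $dB$ by replacing this component with independent noise. Thus $W$ and $W^0$ are independent standard Brownian motions in $\R^d$ and $\R$. Fix a small $\rho_0>0$, and extend $\Psi,\Sigma,V,V^0$ from $\partial U\times[0,\rho_0]$ to bounded Lipschitz functions on $\R^d\times\R$.

Let $\Q_x$ be the law of the solution of \eqref{eq:sde} from $(\pi(x),h(x))$ \emph{with $V^0$ replaced by $0$}. Under $\Q_x$ the process $R$ is a Brownian motion independent of $W$, and $\tau$ denotes its hitting time of $0$.

\begin{lemma}\label{lem:compare}
Let $t_*:=L^{-3}$ and $0<h(x)\le1/L$.
\begin{enumerate}[label=(\roman*)]
\item Stop all paths at $\tau\wedge t_*$. The law of $(B,h(B))$ under $\P_x$ and the law of $(\Psi(Y,R),R)$ under $\Q_x$ are each at most twice the other, up to a negligible additive error.
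\item $\P_x[\tau>t]\le Ch(x)/\sqrt t+\negl$ for $t\le t_*$. If $h(x)\le b$, then $\P_x[\tau\le b^2]\ge c$.
\item Let $\delta^2\le\ell\le L^{-6}$. For any starting point in $U$, w.o.p.\ the number of multiples $a$ of $\ell$ with $a<\tau$ and $h(B_a)\le4L\sqrt\ell$ is $\lesssim1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Under either law, w.o.p.\ $R$ stays below $\rho_0$ until time $t_*$, and the Girsanov density that removes the bounded drift $V^0$ lies in $[\frac12,2]$. This proves (i). Part (ii) follows from (i) and the corresponding bounds in one dimension. By (ii), after each time counted in (iii) there is probability at least $\frac12$ that $\tau$ occurs within time $CL^2\ell$. So the count exceeds $CL^4$ with probability at most $2^{-L^2}$.
\end{proof}

We next record how the curve depends on its data. Let $W,W'$ be independent Brownian motions in $\R^d$, and put $W^u:=W\cos u+W'\sin u$. Given $T\le t_*$ and a continuous function $q$ on $[0,1]$, solve
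\[
dY_s=\sqrt T\,\Sigma(Y_s,q_s)\,dW^u_s+T\,V(Y_s,q_s)\,ds,\qquad Y_0=\pi(x),
\]
and let $\Gamma(T,q,u)$ be the curve $s\mapsto\Psi(Y_s,q_s)$ on $[0,1]$. By Brownian scaling, under $\Q_x$ and given $R$ with $\tau\le t_*$, the curve $\Psi(Y,R)[0,\tau]$ has the law of $\Gamma(\tau,R_{\tau\,\cdot},u)$, for every $u$.

\begin{lemma}\label{lem:stable}
If $|\sqrt T-\sqrt{T'}|+\|q-q'\|_\infty+\sqrt T\,|u-u'|\le\Delta$, then w.o.p.
\[
d\big(\Gamma(T,q,u),\Gamma(T',q',u')\big)\le CL\Delta .
\]
\end{lemma}
\begin{proof}
Let $Y,Y'$ be the two solutions. Until $|Y-Y'|$ reaches $L\Delta$, the diffusion coefficient and the drift of $Y-Y'$ are at most $C(\sqrt{t_*}\,L\Delta+\Delta)\le C\Delta$. By the exponential martingale inequality, this level is reached before time $1$ with probability at most $Ce^{-cL^2}$. Finally, $\Psi$ is Lipschitz.
\end{proof}

\subsection{A Poincar\'e inequality and a trace inequality}
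Let $F,G$ be measurable functions from curves to $[0,1]$ such that
\begin{equation}\label{eq:FG}
|F(\gamma)-F(\gamma')|\le G(\gamma)\qquad\text{whenever }d(\gamma,\gamma')\le\delta .
\end{equation}
One should think of $G$ as $\delta|\nabla F|$. In the next lemma $F$ and $G$ are evaluated at $B[0,\tau]$, and \eqref{eq:FG} is needed only for curves starting at $x$.

\begin{lemma}\label{lem:local}
Let $b^2\le t'\le t\le L^{-6}$ and $0<h(x)\le L\sqrt{t'}$. There is a number $M\in[0,1]$ such that
\begin{align}
\E_x\big[|F-M|;\ t'\le\tau\le6t\big]&\lesssim\frac{\sqrt t}\delta\,\E_x[G]+\negl,\label{eq:poincare}\\
\E_x\Big[|F-M|;\ 3t'<\tau\le6t,\ \min_{[t',2t']}h(B)\le b\Big]&\lesssim\sqrt{\frac t{t'}}\,\E_x[G]+\negl.\label{eq:trace}
\end{align}
\end{lemma}
\begin{proof}
Let $A:=\{t'\le\tau\le6t\}$. By Lemma \ref{lem:compare}(i) it suffices to prove both bounds under $\Q_x$, with $G1_A$ in place of $G$. In this proof $\E$ refers to $\Q_x$. We take $M:=\E[F\mid A]$. Put
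\[
\bar F(v):=\E[F\mid\log\tau=v],\qquad\bar G(v):=\E[G\mid\log\tau=v],\qquad N:=\lceil L^3\sqrt t/\delta\rceil .
\]

\emph{Step 1: fixed duration.} Given $\tau=T$, the path $R$ is a three-dimensional Bessel bridge from $h(x)$ to $0$, by Williams' time reversal theorem \cite{Wil}. That is, $R_{T\cdot}$ has the law of
\[
q^{T,u}_s:=\big|(1-s)h(x)e_1+\sqrt T\,(\beta_s\cos u+\beta'_s\sin u)\big|,\qquad s\in[0,1],
\]
where $\beta,\beta'$ are independent standard Brownian bridges in $\R^3$, independent of $W,W'$. For every $u$, the curve $\Gamma_{T,u}:=\Gamma(T,q^{T,u},u)$ therefore has the conditional law of the stopped curve given $\tau=T$. Moreover $\Gamma_{T,0}$ and $\Gamma_{T,\pi/2}$ are independent.

W.o.p.\ $\beta$ and $\beta'$ are bounded by $L$. Let $T,T'\le6t$, and suppose that $|\log T-\log T'|$ and $|u-u'|$ are at most $2/N$. Lemma \ref{lem:stable}, applied conditionally on $\beta,\beta'$, shows that w.o.p.
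\begin{equation}\label{eq:smallstep}
d(\Gamma_{T,u},\Gamma_{T',u'})\le CL^2\sqrt t/N\le\delta .
\end{equation}
Passing from $u=0$ to $u=\pi/2$ in $N$ equal steps and using \eqref{eq:FG}, we get, for $T=e^v$,
\begin{equation}\label{eq:fixedT}
\E\big[|F-\bar F(v)|\,\big|\,\log\tau=v\big]\le\E|F(\Gamma_{T,0})-F(\Gamma_{T,\pi/2})|\le N\bar G(v)+\negl .
\end{equation}

\emph{Step 2: changing the duration.} Let $I:=[\log t',\log6t]$, an interval of length at most $CL$. By \eqref{eq:smallstep}, $|\bar F(v)-\bar F(v')|\le\bar G(v)+\negl$ for $v,v'\in I$ with $|v-v'|\le1/N$. For general $v<v'$ in $I$, join them through a grid of spacing $1/N$ and average over the offset of the grid. This gives
\begin{equation}\label{eq:chain}
|\bar F(v)-\bar F(v')|\le\bar G(v)+N\int_v^{v'}\bar G(w)\,dw+\negl .
\end{equation}
Given $A$, the density $p$ of $\log\tau$ on $I$ is proportional to $\exp(-v/2-h(x)^2e^{-v}/2)$, so it is unimodal. Thus, for each $w\in I$, at least one of the two sides of $w$ has mass at most $|I|p(w)$. Two independent samples from $p$ are then separated by $w$ with probability at most $2|I|p(w)$. Averaging \eqref{eq:chain} over such samples gives
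\[
\E\big[|\bar F(\log\tau)-M|\,\big|\,A\big]\le CLN\,\E[G\mid A]+\negl .
\]
Together with \eqref{eq:fixedT}, this proves \eqref{eq:poincare}.

\emph{Step 3: pushing off the boundary.} Let $A':=\{3t'<\tau\le6t,\ \min_{[t',2t']}R\le b\}$. Let $\psi$ be the function which vanishes at $0$ and on $[3t',\infty)$, equals $1$ on $[t',2t']$, and is linear on the two remaining intervals. Put
\[
\alpha:=\delta/L^2,\qquad J:=\lceil\sqrt{t'}/(L\alpha)\rceil,\qquad R^j:=R+j\alpha\psi\quad(0\le j<J).
\]
On $A'$ all the paths $R^j$ first hit $0$ at time $\tau$. Let $\Gamma^j$ be the stopped curve built from $R^j$ and $W$. By Lemma \ref{lem:stable}, on $A'$ and outside an event of negligible probability, consecutive curves $\Gamma^j$ are within distance $CL\alpha\le\delta$. In that case
\begin{equation}\label{eq:push}
|F(\Gamma^0)-M|\le\sum_{j<J}G(\Gamma^j)+\frac1J\sum_{j<J}|F(\Gamma^j)-M| .
\end{equation}
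The shift $j\alpha\psi$ has Cameron--Martin norm at most $C/L$. Hence the law of $(R^j,W)$ is at most twice that of $(R,W)$, up to a negligible additive error. On $A'$ the minimum of $R^j$ over $[t',2t']$ lies in $(j\alpha,j\alpha+b]$, and no number lies in more than $b/\alpha+1\lesssim1$ of these intervals. So for every $[0,1]$-valued function $H$ of the curve,
\[
\sum_{j<J}\E[H(\Gamma^j);A']\le2\sum_{j<J}\E\Big[H;\ A,\ \min_{[t',2t']}R\in(j\alpha,j\alpha+b]\Big]+\negl\lesssim\E[H;A]+\negl .
\]
Applying this to both sums in \eqref{eq:push} yields
\[
\E[|F-M|;A']\lesssim\E[G;A]+J^{-1}\E[|F-M|;A]+\negl .
\]
Since $J^{-1}\le\delta/\sqrt{t'}$, \eqref{eq:trace} follows from the bound of Step 2.
\end{proof}

\subsection{Summing over scales}

\begin{proof}[Proof of Proposition \ref{prop:stopping}]
Write $\gamma:=B[0,\tau]$. In the first step we replace $B[0,\theta]$ by a nearby curve which ends on $\{h=0\}$. In the second we bound the discrepancy between its law and that of $\gamma$ in terms of $\E[G(\gamma)]$. In the third we convert this into a bound on the Prokhorov distance.

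\emph{Step 1.} Let $s$ range over the multiples of $\delta^2$ in $[0,L^2]$, and put $E_s:=\{s<\tau,\ h(B_s)\le b\}$. On $E_s$, let $\gamma_s$ be the path $B[0,s]$ followed by a fresh Brownian path, conditioned to hit $\{h=0\}$ within time $b^2$ and stopped there. By Lemma \ref{lem:compare}(ii) the conditioning has probability at least $c$. By the Markov property, every nonnegative function $H$ of the parametrized path satisfies
\begin{equation}\label{eq:dominate}
\E[H(\gamma_s);E_s]\le C\,\E[H(\gamma);\ s<\tau\le s+b^2].
\end{equation}
At most $b^2/\delta^2+1\lesssim1$ of the events on the right can occur together. In particular $\sum_s\P[E_s]\lesssim1$.

Let $S:=\delta^2\lfloor\theta/\delta^2\rfloor$. W.o.p.\ $\tau\le L^2$, the path $B$ oscillates by at most $\delta L$ on each interval $[s,s+\delta^2]$, and each fresh path has diameter at most $bL$. Hence w.o.p.\ $E_S$ occurs and $d(B[0,\theta],\gamma_S)\lesssim\delta$. It remains to compare the law $\nu$ of $\gamma_S$, defined arbitrarily on the exceptional event, with the law $\mu$ of $\gamma$.

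\emph{Step 2.} We show that for all $F,G$ satisfying \eqref{eq:FG},
\begin{equation}\label{eq:key}
\sum_s\E\big[|F(\gamma_s)-F(\gamma)|;E_s\big]\lesssim r^{-1/2}\big(\E[G(\gamma)]+\delta\big).
\end{equation}
The left side does not involve $\theta$, and it bounds $|\nu(F)-\mu(F)|$ up to a negligible error.

We split each term according to the value of $\tau-s$. By Lemma \ref{lem:compare}(ii), the part where $\tau-s>rL^{-6}$ contributes at most $CbL^3r^{-1/2}\sum_s\P[E_s]+\negl\lesssim\delta/\sqrt r$. The remaining values are covered by the $O(L)$ ranges
\[
2t<\tau-s\le4t,\qquad t=2^ib^2\le rL^{-6},\quad i\ge0,
\]
and the bottom range $\tau-s\le2b^2$. It suffices to bound the contribution of each range.

Fix $t$ as above and put $t':=\min\{t,r^2L^{-6}\}$. Then $b^2\le t'\le t$ and $t/t'\le1/r$. W.o.p.\ no $E_s$ with $s<2t'$ occurs, since $B$ would have to travel a distance $r/2$. For $s\ge2t'$ let $a(s)$ be the multiple of $t'$ with $t'\le s-a(s)<2t'$. For multiples $a$ of $t'$, set
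\[
O_a:=\{a<\tau,\ h(B_a)\le L\sqrt{t'}\}.
\]
The event $E_s\setminus O_{a(s)}$ has negligible probability. By Lemma \ref{lem:compare}(iii), w.o.p.
\begin{equation}\label{eq:count}
\sum_s1_{E_s}\lesssim1\qquad\text{and}\qquad\sum_a1_{O_a}\lesssim1 .
\end{equation}
On $O_a$, condition on $B[0,a]$ and regard $F$ and $G$ as functions of the rest of the curve. They still satisfy \eqref{eq:FG}. Lemma \ref{lem:local} provides a number $M_a$, which by its definition is a measurable function of $B[0,a]$. For $a=a(s)$ we use
\[
|F(\gamma_s)-F(\gamma)|\le|F(\gamma)-M_a|+|F(\gamma_s)-M_a| .
\]

Consider the first term. On $E_s\cap\{2t<\tau-s\le4t\}$ we have $3t'<\tau-a\le6t$ and $\min_{[a+t',a+2t']}h(B)\le b$. By \eqref{eq:count} and \eqref{eq:trace}, its total contribution is
\[
\lesssim\sqrt{t/t'}\sum_a\E[G(\gamma);O_a]+\negl\lesssim r^{-1/2}\,\E[G(\gamma)]+\negl .
\]

Consider the second term. Given $B[0,s]$, the event $\{\tau-s>2t\}$ is independent of $\gamma_s$, and on $E_s$ it has probability at most $Cb/\sqrt t$. Also $s<\tau\le s+b^2$ implies $t'\le\tau-a\le6t$. By \eqref{eq:dominate}, \eqref{eq:poincare} and \eqref{eq:count}, the total contribution is
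\[
\lesssim\frac b{\sqrt t}\sum_a\E\big[|F(\gamma)-M_a|;\ O_a,\ t'\le\tau-a\le6t\big]\lesssim\E[G(\gamma)]+\negl .
\]

For the bottom range take $t=t'=b^2$. Then $b/\sqrt t=1$, and the second term is bounded as before. For the first term we have $t'\le\tau-a\le4t$, so we may use \eqref{eq:poincare}, in which now $\sqrt t/\delta\lesssim1$. This proves \eqref{eq:key}.

\emph{Step 3.} Let $A$ be a closed set of curves and put $A_j:=A^{2j\delta}$. The functions $F:=1_{A^{(2j+1)\delta}}$ and $G:=1_{A_{j+1}\setminus A_j}$ satisfy \eqref{eq:FG}. By Step 2 there is $K$ with $1\le K\lesssim r^{-1/2}$, independent of $A$ and $j$, such that
\[
\nu(A)\le\mu(A_{j+1})+K\big(\mu(A_{j+1})-\mu(A_j)\big)+K\delta .
\]
In terms of $x_j:=\nu(A)-K\delta-\mu(A_j)$, this reads $x_{j+1}\le\frac K{K+1}x_j$. Since $x_0\le1$, we have $x_j\le\eps$ for $j=\lceil(K+1)L\rceil$. Hence $\nu(A)\le\mu(A^{CKL\delta})+2K\delta$, which completes the proof.
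\end{proof}

\section{The rate of convergence}\label{sec:proofA}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take the coupling of Proposition \ref{prop:coupling} and let $\delta:=\eps L^{\kappa_0}$. W.o.p.\ $d(\mathsf X,B[0,\sigma])\le2\delta$. Since $\rho(X_t)\ge-2\eps$ for $t\le\sigma$ and $\rho(X_\sigma)\le0$, w.o.p.\ the time $\theta=\sigma$ satisfies
\begin{equation}\label{eq:admissible}
\min_{t\le\theta}\rho(B_t)>-2\delta,\qquad\rho(B_\theta)\le\delta .
\end{equation}
The exit time of $B$ from $U$ satisfies \eqref{eq:admissible} as well.

\emph{Step 1: Lipschitz domains.} Both times lie between the hitting times by $B$ of $\{\rho\le\delta\}$ and of $\{\rho\le-2\delta\}$. After the first of these, the exterior cone condition gives $B$ a fixed chance of reaching $\{\rho\le-2\delta\}$ at each dyadic scale between $C\delta$ and $\sqrt\delta$. So between the two hitting times $B$ travels a distance $\sqrt\delta$ with probability at most $C\delta^c$. This proves the last assertion of the theorem. From now on $U$ is smooth.

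\emph{Step 2: away from the boundary.} Apply Proposition \ref{prop:stopping} to each of the two times and use the triangle inequality. We obtain
\begin{equation}\label{eq:interior}
\Pi(z)\lesssim\eps/\sqrt{\rho(z)}\qquad\text{if }\rho(z)\ge\delta L^5 .
\end{equation}
Choose $r_1=\eps L^{\kappa_1}\ge\delta L^5$, with $\kappa_1=\kappa_1(d)$ so large that \eqref{eq:interior} gives
\begin{equation}\label{eq:deep}
\Pi(x)\le\eta:=\sqrt\eps\qquad\text{whenever }\rho(x)\ge r_1 .
\end{equation}
It remains to prove that $\Pi(z)\le C\eta$ when $\rho(z)<r_1$. For such $z$ this also implies the second bound in \eqref{eq:main}, provided $\kappa\ge\kappa_1/2$.

\emph{Step 3: linearization near the boundary.} Let $\rho(z)<r_1$. Put $z_0:=\pi(z)$ and $\ell(x):=n(z_0)\cdot(x-z_0)$, and let $O$ be the open ball of radius $\eta$ about $z_0$. For a curve $\gamma$ starting in $O$, let $\Theta\gamma$ be the part of $\gamma$ after its first exit from $O$. If $\gamma$ never leaves $O$, let $\Theta\gamma$ be the constant curve $z_0$. In both cases $d(\gamma,\Theta\gamma)\le2\eta$.

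Fix a closed set $A$ of curves and define
\[
u(x):=\P_x[\Theta\mathsf B\in A^{5\eta}],\qquad x\in U\cap O .
\]
This function is harmonic, with values in $[0,1]$. On $\partial U\cap O$ it has a constant boundary value $u_0$, which is $1$ if the constant curve $z_0$ lies in $A^{5\eta}$ and $0$ otherwise. By the boundary Schauder estimates at scale $\eta$, there is a number $a$ with $|a|\le C/\eta$ such that $u(x)=u_0+a\ell(x)+O(|x-z_0|^2/\eta^2)$. With $r_2:=3L^2r_1\lesssim\eps$, it follows that
\begin{equation}\label{eq:linear}
u(x)=u_0+a\ell(x)+O(\eta)\qquad\text{for }x\in U,\ |x-z_0|\le r_2 .
\end{equation}

\emph{Step 4: the martingale.} Let $\zeta$ be the first time at which $\rho(X)\notin(0,r_1)$ or $|X-z_0|>r_2$. In each time interval of length $r_1^2$, Brownian motion has probability at least $c$ of leaving $\{|\rho|\le2r_1\}$. So w.o.p.\ it leaves this set by time $L^2r_1^2$, and it moves by at most $L^2r_1$ during that time. By the coupling, $|X_\zeta-z_0|\le r_2$ w.o.p. We claim that on this event
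\begin{equation}\label{eq:claim}
\P\big[\mathsf X\in A\,\big|\,X|_{[0,\zeta]}\big]\le u_0+a\ell(X_\zeta)+C\eta .
\end{equation}
Let $x:=X_\zeta$. If $\rho(x)\ge r_1$, then by the Markov property and \eqref{eq:deep} the left side is at most
\[
\P_x[\mathsf X\in A^\eta]\le\P_x[\mathsf B\in A^{3\eta}]+2\eta\le u(x)+2\eta,
\]
and \eqref{eq:linear} applies. Otherwise $x\notin U$. Then $\mathsf X$ is within $\eta$ of the constant curve $z_0$, so $1_{\mathsf X\in A}\le u_0$. Moreover $|\ell(x)|\le|\rho(x)|+Cr_2^2\le C\eps$, so $|a\ell(x)|\le C\eps/\eta=C\eta$. This proves \eqref{eq:claim}.

Since $\ell(X_{t\wedge\zeta})$ is a bounded martingale, $\E[\ell(X_\zeta)]=\ell(X_0)=\ell(z)+O(\eps)$. Taking expectations in \eqref{eq:claim} and using \eqref{eq:linear} at $z$, we conclude that
\[
\P[\mathsf X\in A]\le u_0+a\ell(z)+C\eta\le u(z)+C\eta\le\P_z[\mathsf B\in A^{7\eta}]+C\eta .
\]
Hence $\Pi(z)\le C\sqrt\eps$.
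\end{proof}

\section{Lower bounds for simple random walk}\label{sec:lower}

Write $x=(x',x_d)$. Let $U$ be a smooth bounded domain which, inside the cylinder $\{|x'|<2,\ |x_d|<1\}$, equals $\{x_d>\chi(x')\}$, where
\[
\chi(x'):=0\quad\text{for }|x'|\le1,\qquad\chi(x'):=-\exp\Big(-\frac1{|x'|-1}\Big)\quad\text{for }1<|x'|<2 .
\]
The walk on $\eps\Z^d$ stops exactly on the flat disc $\{|x'|\le1,\ x_d=0\}$, whereas just outside the disc it overshoots the boundary by almost $\eps$. This discontinuity produces the logarithm in part (b).

\begin{proof}[Proof of Theorem \ref{thm:B}]
(a) Let $z:=(0,r)$, $\eta:=\sqrt r$ and $\Delta:=\eps/(10\eta)\le\eta/2$. The walk starts at height $r-\eps/3$. Let $A$ be the set of curves that reach height $\eta$. Either process reaches $\{|x'|\ge\frac12\}$ before leaving the slab $\{0<x_d<\eta\}$ with probability at most $Ce^{-c/\eta}$, which is negligible since $\eta\le L^{-2}$. By optional stopping, up to negligible errors,
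\[
\P[\mathsf B\in A]=\frac r\eta,\qquad\P[\mathsf X\in A^\Delta]\le\frac{r-\eps/3}{\eta-\Delta}\le\frac r\eta+2\Delta-\frac\eps{3\eta}=\frac r\eta-\frac43\Delta .
\]
Thus $\Pi(z)\ge\Delta$. The choice $r=4\eps/3$ gives the bound on the supremum.

(b) Here constants may depend on $z$. Let $a:=\eps^{1/5}$. Let $f:\partial U\to[0,1]$ equal $1$ off the flat disc. On the disc, let $f$ be a nondecreasing function of $|x'|$, equal to $0$ for $|x'|\le1-2a$ and to $1$ for $|x'|\ge1-a$, with $\|f\|_{C^k}\le C_ka^{-k}$. Let $u$ be the harmonic extension of $f$ to $U$. By the Schauder estimates, $u$ extends to $\R^d$ with $\|u\|_{C^k}\le Ca^{-k-1}$ for $k\le4$.

At lattice points of $U$, Taylor's formula gives $|\gen u|\le C\eps^2a^{-5}=C\eps$. Since $\E[\sigma]\le C$ and $|\nabla u|\le C$ near $z$, we get $\E[u(X_\sigma)]=u(z)+O(\eps)$. Let $\xi:=\pi(X_\sigma)$, and let $\xi'$ be the endpoint of $\mathsf B$. Expanding $u(X_\sigma)$ about $\xi$, we find
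\begin{equation}\label{eq:overshoot}
\E[f(\xi')]-\E[f(\xi)]=\E\big[|\rho(X_\sigma)|\,(-\partial_nu)(\xi)\big]+O(\eps).
\end{equation}
The quantity in the last expectation is nonnegative. Indeed, $\rho(X_\sigma)=0$ if $\xi$ lies on the flat disc, and otherwise $u$ attains its maximum over $\overline U$ at $\xi$.

For dyadic $s\in[a,\sqrt a]$, let $I_s$ be the part of the graph of $\chi$ on which $s\le|x'|-1<2s$. If $\xi\in I_s$, then $X_\sigma$ has height $-\eps$, so $|\rho(X_\sigma)|\ge\eps/2$. For $y\in I_s$, Brownian motion from $y+sn(y)$ exits $U$ through $\{f=0\}$ with probability at least $c$. Hence $-\partial_nu(y)\ge c/s$, by the Harnack inequality and Hopf's lemma. Harmonic measure from $z$ has a density bounded above and below, and $\Pi(z)\le C\sqrt\eps=o(s)$ by Theorem \ref{thm:A}, so $\P[\xi\in I_s]\ge cs$. Each of the at least $cL$ values of $s$ therefore contributes at least $c\eps$ to \eqref{eq:overshoot}, and
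\[
\E[f(\xi')]-\E[f(\xi)]\ge c\eps L .
\]

On the other hand, let $\Delta>\Pi(z)$ be small. For $\lambda\in(0,1)$ the set $\{f\le\lambda\}$ is a disc contained in the flat disc, and $\xi=X_\sigma$ when $\xi$ lies in it. Its $\Delta$-neighborhood has harmonic measure larger by at most $C\Delta$. Thus $\P[f(\xi)\le\lambda]\le\P[f(\xi')\le\lambda]+C\Delta$. Integrating over $\lambda$ gives $\E[f(\xi')]-\E[f(\xi)]\le C\Delta$. Hence $\Pi(z)\ge c\eps L$.
\end{proof}

\end{document}
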